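\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\osc}{osc}

\title{Completions of the space of curves\\ for Sobolev--type metrics of low order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the metric completion of the space of closed immersed curves in
$\R^n$ for the Sobolev--type metrics $H^\alpha$ of Mennucci, Yezzi and
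Sundaramoorthi, for every order $0<\alpha\le1$.
If $\alpha<1$, the geodesic distance is induced by a seminorm, which vanishes
when $\alpha\le1/2$. If $1/2<\alpha\le1$, the limit curves are exactly those
that admit a parametrization of class $H^\alpha$. Each is a single point of the
completion, unless $\alpha=1$ and $n=2$, where the completion also records an
angle function. For $1/2<\alpha<1$ any two points of the completion are joined
by a minimal geodesic.

This description fails for every $\alpha>1$. For $1<\alpha\le3/2$, a
nonconstant limit curve has a tangent outside a set of Hausdorff dimension at
most $3-2\alpha$, and this bound is optimal.
\end{abstract}

\section{Introduction}

Let $S^1=\R/\Z$ and $n\ge2$, and let $M$ be the space of smooth immersions
$c:S^1\to\R^n$. When $n=2$ we fix the rotation index $k$. Then $M$ is
connected, by the Whitney--Graustein theorem for $n=2$ and by general position
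for $n\ge3$. A tangent vector to $M$ is a smooth map $h:S^1\to\R^n$. The group
$\Diff$ of smooth orientation preserving diffeomorphisms of $S^1$ acts on $M$,
and $B=M/\Diff$ is the space of oriented geometric curves.

A Riemannian metric invariant under $\Diff$ gives distances on $M$ and on $B$.
Cauchy sequences for these distances need not have smooth limits. Our purpose
is to identify the objects that must be added.

\subsection{Sobolev--type Riemannian metrics}

Fix $\lambda>0$. For $\alpha>0$ and $f:S^1\to\R^n$ put
\[
[f]_\alpha^2=\sum_{l\in\Z}|2\pi l|^{2\alpha}|\widehat f(l)|^2,\qquad
\|f\|_{H^\alpha}^2=\|f\|_{L^2}^2+\lambda[f]_\alpha^2 .
\]
The following metrics were defined in \cite[\S3]{MYS}.

\begin{Definition}\label{def:metric}
Let $c\in M$ have length $\len(c)$, and let
$\psi_c(\theta)=\len(c)^{-1}\int_0^\theta|\dot c|$ be its normalized arc
parameter. The \emph{$H^\alpha$ metric} is
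$\|h\|_c=\|h\circ\psi_c^{-1}\|_{H^\alpha}$.
\end{Definition}

This norm is invariant under $\Diff$, and it does not change when $c$ is
rescaled. The variant $\tilde H^\alpha$ of \cite{MYS} is uniformly equivalent
to it, so it has the same completions.

Theorem~\ref{thm:low} computes the distance and the completions for $\alpha<1$,
and Theorem~\ref{thm:one} identifies the completions for $\alpha=1$.
Theorem~\ref{thm:high} treats $\alpha>1$. In the range $1<\alpha\le3/2$ it
gives a sharp bound on the singularities of limit curves, but not a full
characterization.

\subsection{Previous work}

Mennucci, Yezzi and Sundaramoorthi \cite{MYS} studied the orders $1$ and $2$.
For $H^1$ they showed that limits of Cauchy sequences are rectifiable, and that
rectifiable plane curves can be approximated by smooth ones. They did not
decide when two Cauchy sequences with the same limit curve are equivalent. For
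$H^2$ they showed that the nonconstant limit curves are those with square
integrable curvature.

High orders are now well understood. For metrics with constant coefficients and
integer order $j\ge2$, Bruveris, Michor and Mumford \cite{BMM} proved geodesic
completeness, and Bruveris \cite{Br15} proved that the completion is the space
of $H^j$ immersions. See \cite{BMA} for weights depending on length, and
\cite{GM} for open curves. Bauer, Heslin and Maor \cite{BHM} extended metric
completeness of the $H^\alpha$ immersions to all real $\alpha>3/2$.

Below order $1$ we know of no earlier description of a completion. The distance
vanishes for $\alpha=0$ by Michor and Mumford \cite{MM}, and it separates
parametrized curves exactly when $\alpha>1/2$ by \cite{BHM}. That paper asks
whether the distance collapses completely below $1/2$, and whether $1/2$ is
also critical on $B$. Theorem~\ref{thm:low} answers both questions
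affirmatively for the metrics of Definition~\ref{def:metric}. The metrics in
\cite{BHM} carry different powers of the length. The difference matters when
$\alpha<1$, and we make no claim about those metrics.

At order $1$, the square root velocity transform \cite{SKJJ} identifies the
completion of the space of \emph{open} curves in dimension $n\ge3$ with the
absolutely continuous curves; see Bruveris \cite{Br16} and Bauer et al.\
\cite{BCK}. These authors note that the plane is exceptional, and there they
enlarge the class of paths by allowing the derivative to cross zero. The
explicit geodesics of closed plane curves in \cite{YMSM} may also leave the
immersions. In \S\ref{sec:one} we use the transform and the general position
argument of \cite{Br16}. What we add is the closure constraint and the planar
completion for paths of immersions.

Two further tools are borrowed. The corrugations in \S\ref{sec:low} are those
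of Nash and Kuiper, in a form close to \cite{CDS,Th}; zigzags were used to
shorten paths of curves in \cite{MM}. The functional $J$ of \S\ref{sec:finsler}
combines the Riesz variation with {\L}ochowski's truncated variation \cite{Lo}.

\section{Spaces of curves}

We write $A\lesssim A'$ for an inequality up to a constant depending only on
$\alpha,\lambda,n$, unless stated otherwise, and $A\approx A'$ if it holds both
ways. Monotone maps of $S^1$ are identified with their lifts to $\R$.

\begin{Definition}[distances]
A \emph{homotopy} is a piecewise smooth path $t\mapsto C(\cdot,t)$ in $M$. Its
length is $\Len(C)=\int\|\partial_tC\|_{C(\cdot,t)}\ud t$. The distance
$d(c_0,c_1)$ is the infimum of the lengths of homotopies from $c_0$ to $c_1$.
On $B$ we use
\[
d_B(c_0,c_1)=\inf_{\phi\in\Diff}d(c_0,c_1\circ\phi).
\]
The \emph{Fr\'echet distance} of two continuous curves is
$d_f(f,g)=\inf_{\phi\in\Diff}\|f-g\circ\phi\|_\infty$. A \emph{Fr\'echet curve}
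is a class of continuous curves at mutual distance $d_f=0$, and its members are
its \emph{parametrizations}.
\end{Definition}

A nonconstant rectifiable Fr\'echet curve has a constant speed parametrization,
unique up to a rotation of $S^1$.

\begin{Lemma}\label{lem:quot}
Let $\overline M$ be the completion of $(M,d)$. The completion of $B$ is
$\overline M$ with the pseudodistance $\inf_\phi d(y_0,y_1\circ\phi)$, after
identifying points at distance zero.
\end{Lemma}
\begin{proof}
The isometric action of $\Diff$ extends to $\overline M$, and $B$ is dense in
the space described. A Cauchy sequence in that space has a subsequence whose
consecutive distances are summable. Reparametrizing its terms one after the
other makes it Cauchy in $\overline M$.
\end{proof}

We use three standard facts. First, $\|f\|_\infty\lesssim\|f\|_{H^\alpha}$ for
$\alpha>1/2$. Next, for $0<\alpha<1$,
\begin{gather}
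\|f\|_{H^\alpha}\lesssim\|f\|_{L^2}^{1-\alpha}\|f\|_{H^1}^\alpha,
\label{eq:interp}\\
[f]_\alpha^2\approx\iint_{S^1\times S^1}
\frac{|f(x)-f(y)|^2}{\operatorname{dist}(x,y)^{1+2\alpha}}\ud x\ud y .
\label{eq:gagl}
\end{gather}
By \eqref{eq:interp}, a uniformly convergent sequence with bounded Lipschitz
constants converges in $H^\alpha$ when $\alpha<1$.

\subsection{$H^\alpha$-type Finsler metric and Fr\'echet distance}
\label{sec:finsler}

We first study a Finsler metric that does not depend on the base curve.

\begin{Definition}
For smooth $h:S^1\to\R^n$ let
\[
N(h)=\inf\Big\{\sum_{i=1}^p\|h_i\circ\phi_i\|_{H^\alpha}\ :\
h=\sum_{i=1}^ph_i,\ h_i\in C^\infty,\ \phi_i\in\Diff,\ p\ge1\Big\}.
\]
For continuous $f$ let $P(f)=\inf_\phi\|f\circ\phi\|_{H^\alpha}$, where $\phi$
ranges over the orientation preserving homeomorphisms of $S^1$. Put
$X=\{f\in C(S^1,\R^n):P(f)<\infty\}$.
\end{Definition}

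Thus $N$ is the largest $\Diff$-invariant seminorm below
$\|\cdot\|_{H^\alpha}$.

\emph{In the rest of this subsection $1/2<\alpha<1$ and $r=2\alpha\in(1,2)$.}
We shall prove that $P$ is equivalent to a norm. The idea is to express the
Sobolev seminorm in a form that is jointly convex in the function and in the
parametrization.

Let $\mathcal P$ be the convex set of nonatomic probability measures on $S^1$
with full support. These are the measures $\phi_*\Leb$ with $\phi$ an
orientation preserving homeomorphism. For an arc $I=[x,y]$ write
$\Delta_If=f(y)-f(x)$. For continuous $f$, $m\in\mathcal P$ and $\delta>0$ set
\[
V_\delta(f,m)=\sup\sum_i\frac{(|\Delta_{I_i}f|-\delta)_+^r}{m(I_i)^{r-1}},
\qquad
J(f,m)=\int_0^\infty V_\delta(f,m)\,\delta^{1-r}\ud\delta .
\]
The supremum is over finite families of arcs with disjoint interiors. The
function $x^ry^{1-r}$ is convex on $[0,\infty)\times(0,\infty)$ and increasing
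in $x$. Hence each summand, and so also $V_\delta$ and $J$, is convex in the
pair $(f,m)$. Moreover
\[
J(tf,m)=t^2J(f,m),\qquad J(f,\phi_*\Leb)=J(f\circ\phi,\Leb).
\]

\begin{Lemma}\label{lem:J}
For every continuous $f$ we have $J(f,\Leb)\approx[f]_\alpha^2$.
\end{Lemma}
\begin{proof}
Let $\mathcal D_j$, $j\ge0$, be the dyadic arcs of length $2^{-j}$.

\emph{Upper bound.} Assume $[f]_\alpha<\infty$, and let $\omega_Q=\osc_Qf$. If
$2^{-j-1}<|I|\le2^{-j}$, then $|\Delta_If|\le2\omega_Q$ for some
$Q\in\mathcal D_j$ meeting $I$. In a family with disjoint interiors, at most
six such arcs meet a given $Q$. Therefore
\[
V_\delta(f,\Leb)\lesssim\sum_j2^{j(r-1)}
\sum_{Q\in\mathcal D_j,\ 2\omega_Q>\delta}\omega_Q^r .
\]
Since $r<2$, integration in $\delta$ gives $J\lesssim\sum_ja_j^2$, where
$a_j^2=2^{j(r-1)}\sum_{Q\in\mathcal D_j}\omega_Q^2$.

Write $f=\widehat f(0)+\sum_{i\ge0}f_i$, where $f_i$ has frequencies
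$2^i\le|l|<2^{i+1}$. For $i\le j$ we use
\[
\sum_{Q\in\mathcal D_j}(\osc_Qf_i)^2\le2^{-j}\|f_i'\|_{L^2}^2
\lesssim2^{2i-j}\|f_i\|_{L^2}^2 .
\]
For $i>j$ the same sum is at most
\[
4\sum_{Q\in\mathcal D_i}\sup_Q|f_i|^2
\lesssim2^i\|f_i\|_{L^2}^2+2^{-i}\|f_i'\|_{L^2}^2
\lesssim2^i\|f_i\|_{L^2}^2 .
\]
With $b_i=2^{i\alpha}\|f_i\|_{L^2}$ we obtain
\[
a_j\lesssim\sum_{i\le j}2^{-(j-i)(1-\alpha)}b_i
+\sum_{i>j}2^{-(i-j)(\alpha-1/2)}b_i .
\]
Young's inequality gives $\sum a_j^2\lesssim\sum b_i^2\approx[f]_\alpha^2$.

\emph{Lower bound.} Fix a translate of the dyadic grid. By uniform continuity,
the family $\mathcal F_\delta$ of its arcs with $|\Delta_Qf|>2\delta$ is
finite. The minimal members have disjoint interiors, and every member contains
a minimal one. Since $r>1$, the sum of $|Q'|^{1-r}$ over the dyadic arcs
$Q'\supset Q$ is $\lesssim|Q|^{1-r}$. Hence
\[
\delta^r\sum_{Q\in\mathcal F_\delta}|Q|^{1-r}\lesssim V_\delta(f,\Leb),
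\qquad\text{and so}\qquad
\sum_Q|\Delta_Qf|^2|Q|^{1-r}\lesssim J(f,\Leb).
\]
Averaging over the translates of the grid,
\[
J(f,\Leb)\gtrsim\sum_j2^{jr}\|f(\cdot+2^{-j})-f\|_{L^2}^2
=4\sum_l|\widehat f(l)|^2\sum_j2^{jr}\sin^2(\pi l2^{-j}).
\]
For $l\neq0$, the term with $1/4<|l|2^{-j}\le1/2$ is $\gtrsim|l|^r$.
\end{proof}

\begin{Proposition}\label{prop:X}
The set $X$ is a vector space, and $N$ extends to a complete $\Diff$-invariant
norm on $X$ for which $C^\infty$ is dense. Moreover
$\|f\|_\infty\lesssim N(f)\approx P(f)$.
\end{Proposition}
\begin{proof}
The functional $\inf_mJ(\cdot,m)$ is convex, even and homogeneous of degree
two, so its square root is subadditive. By Lemma~\ref{lem:J},
\[
\|f\|_X:=\|f\|_\infty+\Big(\inf_{m\in\mathcal P}J(f,m)\Big)^{1/2}\approx P(f).
\]
Thus $X$ is a vector space with norm $\|\cdot\|_X$.

\emph{Completeness.} Let $f_j\ne0$ and $S=\sum\|f_j\|_X<\infty$. Put
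$t_j=\|f_j\|_X/S$, and choose $m_j$ with $J(f_j,m_j)\le\|f_j\|_X^2$. Then
$m=\sum t_jm_j\in\mathcal P$. Jensen's inequality, applied to each summand of
$V_\delta$, gives
\[
J\Big(\sum f_j,m\Big)\le\sum t_jJ(f_j/t_j,m_j)\le S^2 .
\]
Applying this to the tails shows that $\sum f_j$ converges in $X$.

\emph{Density.} A continuous curve $f$ of finite length can be reparametrized
by a homeomorphism to have Lipschitz constant at most $2\len(f)$. So by
\eqref{eq:interp},
\begin{equation}\label{eq:BV}
\|f\|_X\lesssim\|f\|_\infty^{1-\alpha}\big(\|f\|_\infty+\len(f)\big)^\alpha .
\end{equation}
Hence the mollifications of such a curve converge to it in $X$. Now let
$f\circ\phi\in H^\alpha$, and let smooth $g_j$ converge to $f\circ\phi$ in
$H^\alpha$. The curves $g_j\circ\phi^{-1}$ have finite length and converge to
$f$ in $X$.

\emph{Comparison with $N$.} Let $h$ be smooth. The triangle inequality gives
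$\|h\|_X\lesssim N(h)$. Conversely, let $m\in\mathcal P$ and let $\eta\ge0$ be
a mollifier. Jensen's inequality and rotation invariance give
$J(h*\eta,m*\eta)\le J(h,m)$. The measure $m*\eta$ has a smooth positive
density, so it equals $\phi_*\Leb$ with $\phi\in\Diff$. Hence
\[
N(h)\le\|(h*\eta)\circ\phi\|_{H^\alpha}+\|h-h*\eta\|_{H^\alpha}
\lesssim\|h\|_\infty+J(h,m)^{1/2}+\|h-h*\eta\|_{H^\alpha}.
\]
Letting $\eta$ concentrate and minimizing over $m$ gives
$N(h)\lesssim\|h\|_X$. So $N$ extends by continuity.
\end{proof}

For $f,g\in X$ put $d_N(f,g)=\inf_{\phi\in\Diff}N(f-g\circ\phi)$.

\begin{Proposition}\label{prop:match}
Let $f,g\in X$. Then $d_N(f,g)=0$ if and only if $d_f(f,g)=0$. Moreover there
are $\tilde f,\tilde g\in X$ with $d_f(f,\tilde f)=d_f(g,\tilde g)=0$ and
$N(\tilde f-\tilde g)=d_N(f,g)$.
\end{Proposition}
\begin{proof}
Suppose that $a_j\in\Diff$ converge uniformly to a map $a$. We claim that
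$f\circ a_j\to f\circ a$ in $X$. For smooth $f$ this follows from
\eqref{eq:BV}. For general $f$, density and the invariance of $N$ show that
$f\circ a_j$ is Cauchy in $X$, and its limit is the uniform limit $f\circ a$.

Given any sequence $\phi_j\in\Diff$, take lifts with $\phi_j(0)\in[0,1)$. Let
$a_j$ be the inverse of $(\mathrm{id}+\phi_j)/2$, and let
$b_j=\phi_j\circ a_j=2\,\mathrm{id}-a_j$. These diffeomorphisms are
$2$-Lipschitz, so along a subsequence they converge uniformly to maps $a,b$.
Put $\tilde f=f\circ a$ and $\tilde g=g\circ b$. By the claim,
\[
N(f-g\circ\phi_j)=N(f\circ a_j-g\circ b_j)\to N(\tilde f-\tilde g),
\]
and likewise $\|f-g\circ\phi_j\|_\infty\to\|\tilde f-\tilde g\|_\infty$.

Choosing $\phi_j$ minimizing for $d_N$ proves the second statement. If
$d_f(f,g)=0$, choosing $\phi_j$ minimizing for $d_f$ gives $\tilde f=\tilde g$,
and hence $d_N(f,g)=0$. The converse follows from
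$\|\cdot\|_\infty\lesssim N$.
\end{proof}

\section{Sobolev--type $H^\alpha$ metrics}

\subsection{The completion according to the $H^\alpha$ distance, $\alpha<1$}
\label{sec:low}

\begin{Theorem}\label{thm:low}
Let $0<\alpha<1$. Then for all $c_0,c_1\in M$
\begin{equation}\label{eq:flat}
d(c_0,c_1)=N(c_1-c_0).
\end{equation}
\begin{enumerate}
\item If $\alpha\le1/2$, then $d$ and $d_B$ vanish identically.
\item If $\alpha>1/2$, the completion of $M$ is the Banach space $(X,N)$. The
completion of $B$ is the set of Fr\'echet curves that have a parametrization in
$H^\alpha$, with the distance $d_N$. Any two points of either completion are
joined by a minimal geodesic, obtained by linear interpolation of suitable
parametrizations.
\end{enumerate}
\end{Theorem}

\begin{proof}
\emph{Lower bound in \eqref{eq:flat}.} We have $N(h)\le\|h\|_c$ for every $c$,
and $N$ is a seminorm continuous in $H^1$. So for any homotopy from $c_0$ to
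$c_1$,
\[
N(c_1-c_0)\le\int N(\partial_tC)\ud t\le\Len(C).
\]

\emph{Upper bound in \eqref{eq:flat}.} We use corrugations to prescribe the arc
parameter at negligible cost. Let $c_1-c_0=\sum_{i=1}^ph_i$ and
$\phi_i\in\Diff$; we may assume $\phi_i(0)=0$. Choose disjoint closed intervals
$T_1,\dots,T_p\subset(1/3,2/3)$. Let $\eta_i(t)$ be smooth and nondecreasing,
equal to $0$ before $T_i$ and to $1$ after $T_i$. Put
\[
F(\theta,t)=c_0(\theta)+\sum_i\eta_i(t)h_i(\theta).
\]
The curves $F(\cdot,t)$ need not be immersed. Choose a smooth function
$\mu(\theta,t)>0$ equal to $(\phi_i^{-1})'(\theta)$ for $t\in T_i$.

The unit tangents of $c_0$ and $c_1$ are homotopic maps into $S^{n-1}$. So
there is a smooth unit field $e(\theta,t)$ equal to the first for $t\le1/3$ and
to the second for $t\ge2/3$. Its orthogonal complement is an oriented bundle
over a cylinder, hence trivial. Let $e^\perp$ be a smooth unit section of it.

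Let $\vartheta(y)=b\cos2\pi y$, where $b\in(0,\pi)$ is the first zero of the
Bessel function $J_0$. Then $\cos\vartheta$ and $\sin\vartheta$ have mean zero,
so they have periodic primitives $\Xi_1$ and $\Xi_2$. The unit vector
\[
\xi(\theta,t,y)=\cos\vartheta(y)\,e+\sin\vartheta(y)\,e^\perp
\]
is never equal to $-e$. Let $\chi(t)\ge0$ be smooth, equal to $0$ at $t=0,1$
and to $1$ on $[1/3,2/3]$. For $R>0$ and a positive integer $j$ define
\begin{equation}\label{eq:corr}
C=F+\frac{R\chi\mu}{j}\big(\Xi_1(j\theta)\,e+\Xi_2(j\theta)\,e^\perp\big).
\end{equation}
This path goes from $c_0$ to $c_1$. For fixed $R$, as $j\to\infty$,
\begin{gather*}
\partial_\theta C=\partial_\theta F+R\chi\mu\,\xi(\theta,t,j\theta)+O(1/j),\\
\partial_tC=\partial_tF+E,\qquad E=O(1/j),\qquad\partial_\theta E=O(1).
\end{gather*}

Take $R$ so large that $R\mu>|\partial_\theta F|$ everywhere. Then
$\partial_\theta F+R\chi\mu\,\xi(\theta,t,y)$ never vanishes. For
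$t\in[1/3,2/3]$ the second term is the larger one. For other $t$ the first term
is a positive multiple of $e$, while $\xi\ne-e$. By compactness,
$|\partial_\theta C|$ is bounded above and away from zero uniformly for large
$j$. So $C$ is a homotopy in $M$, and its normalized arc parameters $\psi_t$
are bi-Lipschitz uniformly in $t$ and $j$. By \eqref{eq:interp},
$\|E\circ\psi_t^{-1}\|_{H^\alpha}=O(j^{\alpha-1})$. Hence
\[
\Len(C)\le\sum_i\int_{T_i}\eta_i'(t)\,
\|h_i\circ\psi_t^{-1}\|_{H^\alpha}\ud t+O(j^{\alpha-1}).
\]
Now let $R\to\infty$, with $j=j(R)$ so large that the last term, and the error
$O(1/j)$ above, tend to zero. For $t\in T_i$ we have
$|\partial_\theta C|/R\to(\phi_i^{-1})'$ uniformly. So $\psi_t^{-1}\to\phi_i$
in $C^1$, and $h_i\circ\psi_t^{-1}\to h_i\circ\phi_i$ in $H^\alpha$, uniformly
for $t\in T_i$. We conclude that
$d(c_0,c_1)\le\sum_i\|h_i\circ\phi_i\|_{H^\alpha}$, which proves
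\eqref{eq:flat}.

\emph{Proof of 1.} The norms increase with $\alpha$, so it suffices to show
that $N=0$ for $\alpha=1/2$. On $[-1/2,1/2]$ let
\[
w(\theta)=\min\Big\{1,\frac{\log_+(\e/|\theta|)}{\log(1/\e)}\Big\},\qquad
a(\theta)=\operatorname{sign}(\theta)\,\frac{1-w(\theta)}2 .
\]
The function $w$ is the trace of the usual logarithmic cutoff in the plane, so
$\|w\|_{H^{1/2}}\to0$ as $\e\to0$. The map $a$ is a Lipschitz monotone map of
degree one, hence a uniform limit of diffeomorphisms with bounded Lipschitz
constants. So $N(h)\le\|h\circ a\|_{H^{1/2}}$ for smooth $h$.

If $h$ is even and $h(1/2)=0$, then $h\circ a=h((1-w)/2)$ is a fixed Lipschitz
function of $w$ that vanishes at $w=0$. By \eqref{eq:gagl}, $N(h)=0$. By
rotation the same holds if $h$ is even and $h(0)=0$, and by addition it holds
for all even $h$. Rotating again, $N$ vanishes on all trigonometric
polynomials, and hence on $C^\infty$.

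\emph{Proof of 2.} By \eqref{eq:flat} and Proposition~\ref{prop:X}, the claim
about $M$ follows if every smooth $f$ is an $H^\alpha$ limit of curves in $M$.
Let $e$ be the unit tangent of a curve in $M$, let $e^\perp$ be a unit normal
field, and fix $R>\|f'\|_\infty$. The curves
\[
f+\frac Rj\big(\Xi_1(j\theta)e+\Xi_2(j\theta)e^\perp\big)
\]
converge to $f$ in $H^\alpha$, by \eqref{eq:interp}. For large $j$ their
derivatives are homotopic to $\xi(\theta,j\theta)$ in $\R^n\setminus\{0\}$, and
this map is homotopic to $e$ by scaling $\vartheta$ to zero. So these curves
lie in $M$.

The description of the completion of $B$ follows from Lemma~\ref{lem:quot} and
Proposition~\ref{prop:match}. Segments are minimal geodesics in $X$. The
segment from $\tilde f$ to $\tilde g$ in Proposition~\ref{prop:match} has
length $d_N(f,g)$, so it projects to a minimal geodesic between the classes of
$f$ and $g$.
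\end{proof}

\subsection{The completion according to the $H^1$ distance}\label{sec:one}

Here $\alpha=1$, and $\|\cdot\|$ denotes the $L^2$ norm. For a nowhere
vanishing $u:S^1\to\R^n$ put $q=u/|u|^{1/2}$, so that $u=|q|q$. In polar
coordinates one checks that, along any path,
\[
|\partial_tq|^2\le\frac{|\partial_tu|^2}{|u|}\le4|\partial_tq|^2 .
\]
When $u=\dot c$ we have $\len(c)=\|q\|^2$ and
$[h\circ\psi_c^{-1}]_1^2=\len(c)\int|\dot h|^2/|\dot c|\ud\theta$. By the
Cauchy--Schwarz inequality we recover the estimate of \cite{MYS}
\begin{equation}\label{eq:funda}
\|h\|_\infty+\int_{S^1}|\dot h|\ud\theta\lesssim\|h\|_c .
\end{equation}
Along a homotopy we also get
\begin{equation}\label{eq:srv}
\|\partial_tC\|_{C(\cdot,t)}\approx|\partial_tC(0,t)|+\|q\|\,\|\partial_tq\| .
\end{equation}

For $n\ge3$ let $\mathcal Q=L^2(S^1,\R^n)$, with its usual distance $d_Q$.

For $n=2$ we write $q=\rho e^{i\tau}$ and keep track of the real number $\tau$.
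Let $Z$ be the set of pairs $(\rho,\tau)\in[0,\infty)\times\R$, with all points
$\rho=0$ identified, and with the distance $z$ given by
\[
z^2=(\rho_0-\rho_1)^2
+4\rho_0\rho_1\sin^2\frac{\min\{\pi,|\tau_0-\tau_1|\}}2 .
\]
This is the Euclidean cone over $\R$. It is complete, and $z$ is the length
distance of $\mathrm d\rho^2+\rho^2\mathrm d\tau^2$. Note that
\begin{equation}\label{eq:z}
z\approx|\rho_0-\rho_1|+\rho_0\min\{1,|\tau_0-\tau_1|\}.
\end{equation}
Consider measurable maps $(\rho,\tau):\R\to Z$ with $\rho\in L^2(S^1)$ and
$\tau(\theta+1)=\tau(\theta)+2\pi k$. Give them the distance
$\|z\|_{L^2(0,1)}$, which is complete. Let $(\mathcal Q,d_Q)$ be the quotient
by the isometries $\tau\mapsto\tau+2\pi j$, where $j\in\Z$ is constant. As
$|j|\to\infty$ the distance between $(\rho_0,\tau_0)$ and
$(\rho_1,\tau_1+2\pi j)$ tends to $\|\rho_0+\rho_1\|$. So the orbits are
closed, and $\mathcal Q$ is a complete metric space. We still write $q$ for its
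elements, and read $q$ as $\rho e^{i\tau}$ when a vector is needed.

In every dimension let
\[
Y=\Big\{(p,q)\in\R^n\times\mathcal Q:\int_{S^1}|q|q\ud\theta=0\Big\}.
\]
This is a closed subset of $\R^n\times\mathcal Q$. Each of its points defines
the closed curve $c(\theta)=p+\int_0^\theta|q|q$. For $n\ge3$, $Y$ is simply
$W^{1,1}(S^1,\R^n)$. For $n=2$, a point of $Y$ is a $W^{1,1}$ curve together
with a measurable \emph{angle function} $\tau$ on $\{\dot c\ne0\}$, given up to
an additive constant in $2\pi\Z$. We embed $M$ in $Y$ by choosing $\tau$
continuous.

\begin{Theorem}\label{thm:one}
For $c_0,c_1\in M$,
\begin{equation}\label{eq:one}
d(c_0,c_1)\approx|c_0(0)-c_1(0)|+\big(\|q_0\|+\|q_1\|\big)\,d_Q(q_0,q_1).
\end{equation}
The completion of $M$ is homeomorphic to $Y$, by a map extending the embedding.
The completion of $B$ is the set of constant speed elements of $Y$, including
the constant curves, modulo rotations of $S^1$.
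\end{Theorem}

So for $n\ge3$ the completion of $B$ is exactly the space of closed rectifiable
curves, which are the curves with an $H^1$ parametrization. For $n=2$ it maps
onto that space, but every nonconstant curve has infinitely many preimages:
one may add $2\pi$ to $\tau$ on any measurable part of the curve.

\begin{proof}
Write $D=d_Q(q_0,q_1)$ and assume $\|q_0\|\ge\|q_1\|$, so that $D\le2\|q_0\|$.

\emph{Lower bound.} Along a homotopy let $\sigma(t)=\int_0^t\|\partial_tq\|$.
Then $\|q(t)\|\ge\|q_0\|-\sigma(t)$ and $\sigma(1)\ge D$. For $n=2$ the last
inequality holds because $\tau$ can be chosen continuous in $(\theta,t)$. Hence
\[
\int_0^1\|q\|\,\|\partial_tq\|\ud t
\ge\int_0^{D/2}(\|q_0\|-\sigma)\ud\sigma\ge\tfrac14\|q_0\|D,
\]
and \eqref{eq:srv} gives the lower bound.

\emph{Upper bound.} A translation costs the length of its vector, so we may
assume $c_0(0)=c_1(0)=0$ and $D>0$.

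We first ignore the closure condition, and join $q_0$ to $q_1$ through smooth
nowhere vanishing maps $q_t$ with $\int\|\partial_tq\|\ud t\lesssim D$. For
$n\ge3$ take
\[
q_t=(1-t)q_0+tq_1-\chi(t)v .
\]
Here $0\le\chi\le1$ vanishes at $t=0,1$ and equals $1$ except on short end
intervals, on which $(1-t)q_0+tq_1$ stays away from zero. The vector $v$ is
small and lies outside the image of $(\theta,t)\mapsto(1-t)q_0+tq_1$, which is
a null set.

For $n=2$ choose representatives at distance at most $2D$. Let
$\omega=\tau_1-\tau_0$, a smooth periodic function, and
$\rho_*=\rho_0(1+\omega^2)^{-1/2}$. Interpolate linearly in the coordinates
$(\rho,\tau)$ through
\[
(\rho_0,\tau_0),\quad(\rho_*,\tau_0),\quad(\rho_*,\tau_1),\quad(\rho_1,\tau_1).
\]
Both $\rho_0-\rho_*$ and $\rho_*|\omega|$ are at most
$\rho_0\min\{1,|\omega|\}$. By \eqref{eq:z}, the length is $\lesssim D$.

Next we close the curves. For nowhere vanishing $u$ set
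\begin{equation}\label{eq:close}
L=\int|u|,\qquad w=\frac1L\int u,\qquad\tilde u=u-|u|\,w .
\end{equation}
Then $\int\tilde u=0$, and $\tilde u=u$ if $w=0$. If $|w|\le1/2$, then
$|u|/2\le|\tilde u|\le3|u|/2$. Along a path,
\[
|\partial_tw|\le\frac2L\int|\partial_tu|
\le\frac2{\sqrt L}\Big(\int\frac{|\partial_tu|^2}{|u|}\Big)^{1/2},
\qquad
|\partial_t\tilde u|\le2|\partial_tu|+|u|\,|\partial_tw| .
\]
So while $|w|\le1/2$ we have
$\int|\partial_t\tilde u|^2/|\tilde u|\lesssim\int|\partial_tu|^2/|u|$.

Suppose $D\le\e_0\|q_0\|$, with $\e_0$ a small constant, and let
$u_t=|q_t|q_t$. Then $\|q_t-q_0\|\lesssim\e_0\|q_0\|$, and
\[
\|u_t-u_0\|_{L^1}\le(\|q_t\|+\|q_0\|)\,\|q_t-q_0\| .
\]
Since $\int u_0=0$, we get $|w|\le1/2$ throughout. By \eqref{eq:srv}, the
homotopy $C(\theta,t)=\int_0^\theta\tilde u_t$ joins $c_0$ to $c_1$ with length
$\lesssim\|q_0\|D$.

Suppose instead $D>\e_0\|q_0\|$. Shrinking $c_i$ to $\eta c_i$, with
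$0<\eta<1$, costs $\lesssim\len(c_i)\le\|q_0\|^2$. Also
$d(\eta c_0,\eta c_1)=\eta\,d(c_0,c_1)$, which is finite because $M$ is
connected. Letting $\eta\to0$ gives
$d(c_0,c_1)\lesssim\|q_0\|^2\lesssim\|q_0\|D$. This proves \eqref{eq:one}.

\emph{The completion of $M$.} Since $D\le\|q_0\|+\|q_1\|$, \eqref{eq:one} shows
that $d$ and the product distance of $Y$ have the same Cauchy sequences in $M$,
and the same equivalences between them. It remains to prove that $M$ is dense
in $Y$. Constant curves are limits of shrinking curves, so let $q\ne0$.

We approximate $q$ in $\mathcal Q$ by smooth nowhere vanishing maps. For
$n\ge3$, mollify and add a small generic constant. For $n=2$, approximate
$\rho$ in $L^2$ by smooth positive functions, approximate $\tau-2\pi k\theta$
in measure by smooth periodic functions, and use \eqref{eq:z}. The vectors $w$
of these approximations tend to zero. The correction \eqref{eq:close}
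multiplies the modulus by $1+O(|w|)$ and turns the direction by $O(|w|)$,
uniformly in $\theta$. So it yields curves of $M$ that converge to the given
point.

\emph{The completion of $B$.} An absolutely continuous nondecreasing map $a$ of
degree one acts by $c\mapsto c\circ a$ and $q\mapsto(q\circ a)\sqrt{a'}$. For
fixed $a$ this preserves $d_Q$, by change of variables. For continuous $q$ it
is continuous in $a\in W^{1,1}$. By density it is jointly continuous.

Every nonconstant $y\in Y$ has the form $\bar y\circ a$, where $\bar y$ has
constant speed and $a$ is the normalized arc parameter. Approximating $a$ in
$W^{1,1}$ by diffeomorphisms shows that $y$ and $\bar y$ are identified in
Lemma~\ref{lem:quot}.

Conversely, let $\bar y_0,\bar y_1$ have constant speed, with
$\bar y_1\circ\phi_j\to\bar y_0$. Their lengths are equal. If the length is
zero, they are the same constant curve. Otherwise $\sqrt{\phi_j'}\to1$ in
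$L^2$, so a subsequence of $\phi_j$ converges in $W^{1,1}$ to a rotation. This
rotation takes $\bar y_1$ to $\bar y_0$.
\end{proof}

\subsection{The completion according to the $H^\alpha$ distance, $\alpha>1$}

A \emph{limit curve} is the Fr\'echet limit of a Cauchy sequence in $B$. For a
nonconstant rectifiable curve with constant speed parametrization $\gamma$, let
$S(\gamma)$ be the set of $s\in S^1$ for which there is no $v\in\R^n$ with
\[
\lim_{\e\to0}\frac1{2\e}\int_{s-\e}^{s+\e}|\gamma'-v|=0 .
\]
This is a Borel set. Outside it, $\gamma$ is differentiable with nonzero
derivative.

\begin{Theorem}\label{thm:high}
Let $\alpha>1$.
\begin{enumerate}
\item Every nonconstant limit curve is rectifiable and satisfies
\[
\dim_HS(\gamma)\le\max\{3-2\alpha,0\}.
\]
\item If $0<\kappa<3-2\alpha$, some limit curve has $\dim_HS(\gamma)\ge\kappa$.
\item Some curve with an $H^\alpha$ parametrization is not a limit curve.
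\end{enumerate}
\end{Theorem}

\begin{proof}
\emph{Proof of 1.} The metrics increase with $\alpha$, so we may assume
$\alpha<3/2$. Put $\beta=\alpha-1\in(0,1/2)$. After passing to a subsequence
and reparametrizing, we join the terms of the Cauchy sequence by a path
$C(\cdot,t)$, $0\le t<1$, of finite length, which is a homotopy on each
$[0,t_0]$ with $t_0<1$. By \eqref{eq:funda} it converges in $W^{1,1}$ to a
curve $c=C(\cdot,1)$. We rescale so that $\len(c)=1$, and write
$c=\gamma\circ a$ with $a$ the arc parameter. The lengths of the curves
$C(\cdot,t)$ are bounded above and away from zero, and constants may now depend
on these bounds.

Let $\mathrm ds_t$ and $\operatorname{dist}_t$ be the arc length measure and
distance of $C(\cdot,t)$. Let
$g_t=\partial_\theta\partial_tC/|\partial_\theta C|$, and for an arc $I$ put
\[
E_t(I)=\iint_{I\times I}
\frac{|g_t(x)-g_t(y)|^2}{\operatorname{dist}_t(x,y)^{1+2\beta}}
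\ud s_t(x)\ud s_t(y).
\]
By \eqref{eq:gagl}, the function
$G(t)=\|g_t\|_{L^2(\mathrm ds_t)}+E_t(S^1)^{1/2}$ is
$\lesssim\|\partial_tC\|_{C(\cdot,t)}$. So $G$ is integrable on $(0,1)$.

For $s\in S^1$ and $j\ge1$ consider the nested arcs
$I_j(s)=a^{-1}([s-2^{-j},s+2^{-j}])$, with $I_1=S^1$. Let $\ell_j(s,t)$ be the
$\mathrm ds_t$-measure of $I_j(s)$, and let $m_j(s,t)$ be the
$\mathrm ds_t$-average of $|g_t|$ on it. Then
\begin{equation}\label{eq:ell}
|\partial_t\ell_j|\le\ell_jm_j,\qquad\ell_j(s,1)=2^{1-j}.
\end{equation}
Define
\[
A_p(s,t)=\int_t^1\max_{j\le p}m_j(s,t')\ud t',\qquad A=\sup_pA_p .
\]
Each $A_p$ is finite, because $\ell_j(s,\cdot)$ is continuous and positive on
$[0,1]$.

Suppose $A_p(s,t)\le1$. By \eqref{eq:ell}, $\ell_j(s,t)\approx2^{-j}$ for all
$j\le p$. For $j<p$ the Cauchy--Schwarz inequality then gives
\[
|m_{j+1}-m_j|\le
\frac{\ell_j^{1/2+\beta}}{(\ell_j\ell_{j+1})^{1/2}}\,E_t(I_j(s))^{1/2}
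\lesssim2^{j(1/2-\beta)}E_t(I_j(s))^{1/2}.
\]
Therefore
\begin{equation}\label{eq:max}
\max_{j\le p}m_j(s,t)\lesssim G(t)
+\sum_{j\ge1}2^{j(1/2-\beta)}E_t(I_j(s))^{1/2}
\quad\text{if }A_p(s,t)\le1 .
\end{equation}

Let $\nu$ be a probability measure on $S^1$ with
$\nu([s-\e,s+\e])\le C_\nu\e^\kappa$ for all $s,\e$, where $\kappa>1-2\beta$.
Constants may also depend on $C_\nu$ and $\kappa$. For each $x$, the set
$\{s:x\in I_j(s)\}$ has $\nu$-measure $\lesssim2^{-j\kappa}$. So
\[
\int E_t(I_j(s))\ud\nu(s)\lesssim2^{-j\kappa}G(t)^2 .
\]
By Cauchy--Schwarz, the $\nu$-integral of the right side of \eqref{eq:max} is
$\lesssim G(t)$. Since $A_p(s,\cdot)$ decreases continuously to zero,
\[
\min\{A_p(s,t_0),1\}
=\int_{t_0}^1\mathbf 1_{\{A_p(s,t)\le1\}}\max_{j\le p}m_j(s,t)\ud t .
\]
Integrating in $\nu$ and letting $p\to\infty$, we obtain
\[
\int\min\{A(s,t_0),1\}\ud\nu(s)\lesssim\int_{t_0}^1G(t)\ud t .
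\]
As $A$ is monotone in $t$, it follows that $A(s,t)\to0$ as $t\to1$, for
$\nu$-almost every $s$.

Fix such an $s$, and a time $t<1$ with $A(s,t)\le1$. By \eqref{eq:ell},
\[
\int_{I_j(s)}|\dot c-\partial_\theta C(\cdot,t)|\ud\theta
\le\int_t^1\ell_jm_j\ud t'\lesssim2^{-j}A(s,t).
\]
Also $\ell_j(s,t)\approx2^{-j}$. Since $C(\cdot,t)$ is immersed, the arcs
$I_j(s)$ shrink to a point. Let $v_t$ be the unit tangent of $C(\cdot,t)$ at
that point. The map $u\mapsto u-|u|v_t$ is $2$-Lipschitz, and the unit tangent
of $C(\cdot,t)$ is continuous. Hence
\[
\limsup_{j\to\infty}2^j\int_{s-2^{-j}}^{s+2^{-j}}|\gamma'-v_t|
=\limsup_{j\to\infty}2^j\int_{I_j(s)}\big|\dot c-|\dot c|v_t\big|\ud\theta
\lesssim A(s,t).
\]
It follows that $v_t$ converges as $t\to1$, and its limit shows that
$s\notin S(\gamma)$. Thus $\nu(S(\gamma))=0$.

By Frostman's lemma \cite[Theorem~8.8]{Ma}, a Borel set of dimension greater
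than $\kappa$ carries a probability measure with the growth assumed of $\nu$.
So $\dim_HS(\gamma)\le1-2\beta=3-2\alpha$.

\emph{A family of examples.} Let $0<\kappa<1$ and $\eta=2^{-1/\kappa}$. Let
$K\subset[0,1]$ be the symmetric Cantor set of ratio $\eta$, which has
dimension $\kappa$. It has $2^j$ gaps of generation $j\ge0$, each of length
$(1-2\eta)\eta^j$. Fix a smooth $b\not\equiv0$ with compact support in $(0,1)$.
Let $f_j$ equal $\ell\,b((x-x_0)/\ell)$ on each gap $(x_0,x_0+\ell)$ of
generation $j$, and zero elsewhere.

Take a curve in $M$ containing the segment $[0,1]\times\{0\}$ of a coordinate
plane. Replace the segment by the graph of $\sum_{i<j}f_i$, and call the result
$c_j\in M$. Let $c_\infty$ be the uniform limit. Constants may now depend on
these choices. The graphs are uniformly Lipschitz. Each point of $K$ lies
within $\eta^j$ of a gap of generation $j$, and on that gap the mean distance
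of the tangent from any constant is bounded below. So $S(c_\infty)$ contains a
bi-Lipschitz copy of $K$, and has dimension at least $\kappa$.

\emph{Proof of 2.} Consider the linear homotopy from $c_j$ to $c_{j+1}$. Its
velocity has size $\lesssim\eta^j$. The arc length derivative of the velocity
is $g=f_j'(1+t^2f_j'^2)^{-1/2}$ times a fixed unit vector. The function $g$ is
bounded, has derivative $\lesssim\eta^{-j}$, and is supported on a set of
length $\lesssim(2\eta)^j$. By \eqref{eq:interp} with exponent
$\beta=\alpha-1$,
\[
d(c_j,c_{j+1})\lesssim\eta^j+(2\eta)^{j/2}\eta^{-j\beta}
=\eta^j+\big(2\eta^{3-2\alpha}\big)^{j/2}.
\]
This is summable when $\kappa<3-2\alpha$, and then $c_\infty$ is a limit curve.

\emph{Proof of 3.} Since $(2\alpha-1)(\alpha-1)>0$, we can choose
$\max\{3-2\alpha,0\}<\kappa<1/\alpha$. By part 1, $c_\infty$ is not a limit
curve.

Choose $\zeta$ with $\eta^{1/\alpha}<\zeta<1/2$, and let $K'$ be the Cantor set
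of ratio $\zeta$. Fix a smooth increasing homeomorphism of $[0,1]$ all of whose
derivatives vanish at both ends. Use rescaled copies of it to map each gap of
$K'$ onto the corresponding gap of $K$. This gives an absolutely continuous
parametrization of the graph, since $K$ is a null set. Its derivative is
$\sum_jw_j$, where $w_j$ is smooth, vanishes outside the gaps of generation
$j$, and satisfies
\[
\|w_j^{(i)}\|_\infty\le C_i(\eta/\zeta)^j\zeta^{-ij}\qquad(i\ge0).
\]
Interpolation between integer orders gives
$\|w_j\|_{H^{\alpha-1}}\lesssim(\eta/\zeta^\alpha)^j$, which is summable.
Parametrize the rest of $c_\infty$ smoothly, with all derivatives vanishing at
its two ends. After rescaling the parameter, we have an $H^\alpha$
parametrization of $c_\infty$.
\end{proof}

\end{document}
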